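\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend,noline]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\dist}{dist}
\newcommand{\CSM}{\textbf{CSM}}
\newcommand{\DCSM}{\textbf{DCSM}}
\newcommand{\DRCSM}{\textbf{DRCSM}}
\newcommand{\BG}{\textnormal{\textsc{BlockGreedy}}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Radius-Sensitive Approximation\\ for Connected Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Connected Submodular Maximization} (\CSM) asks for a tree with at most $k$ edges, in a given graph, whose vertices maximize a non-negative monotone submodular function. Cervenjak, Gan, Kakimura, Umboh, and Wirth proved that \CSM{} and its directed variant have a polynomial time $\Omega(\eps^3/r^{\eps})$-approximation for each fixed $\eps\in(0,1]$, where $r$ is the radius of an optimal tree.

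We give a short, self-contained proof of their theorem and of its rooted, bicriteria counterpart. The proof writes the optimal tree as a depth-first walk and cuts the walk into equal blocks. One greedy recursion then suffices, with no tree partitioning lemmas, guessed subtree sizes, or densities. The factor improves to $\Omega(\eps^2/r^{\eps})$, and the running time bound no longer depends on $r$. A brief further argument gives an $\Omega(\eps^3/r^\eps)$-approximation for the rooted problem that respects the size constraint, which answers a question of Cervenjak et al.
\end{abstract}

\section{Introduction}

This paper concerns \emph{Connected Submodular Maximization} (\CSM). An instance consists of an undirected graph $G=(V,E)$ on $n$ vertices, a non-negative monotone submodular function $f$ on subsets of $V$, and an integer $k\ge1$. Among the trees in $G$ with at most $k$ edges, we seek one whose vertex set has the largest value under $f$. In the directed variant (\DCSM), $G$ is directed and the solution must be an out-tree. The directed rooted variant (\DRCSM) also prescribes the root $v$ of this out-tree. These problems arise in wireless network deployment~\cite{Kuo} and in the search for mutated pathways in cancer~\cite{Vandin}.

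\paragraph*{Approximation Algorithms.}
Kuo et al.~\cite{Kuo} obtained a polynomial time $\Omega(1/\sqrt k)$-approximation for \CSM, and D'Angelo et al.~\cite{DAngelo} obtained the corresponding bound for directed graphs with vertex costs. Polylogarithmic factors are available in polynomial time for undirected graphs~\cite{CZ,Im}, and in quasi-polynomial time for directed graphs~\cite{GN}.

\paragraph*{Radius-Sensitive Approximation Algorithms.}
Let $r\le k$ be the radius of an optimal tree; for an out-tree this means its height. Vandin et al.~\cite{Vandin} achieved the factor $\Omega(1/r)$ for coverage functions, and Hochbaum and Rao~\cite{HR} achieved it for \CSM. The main theorem of Cervenjak et al.~\cite[Theorem~1.1]{CGKUW} states that, for every $\eps\in(0,1]$, (Directed) \CSM{} has an algorithm with
\begin{equation}\label{eq:old}
\text{approximation factor }\ \frac{\eps^3}{16(1+2\eps)^3r^{\eps}}
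\quad\text{and running time }\ O\bigl(k\,n^{\lceil1/\eps\rceil+2}\,r^{2\lceil1/\eps\rceil+1}\bigr).
\end{equation}
For \DRCSM{} and $\delta\in[\frac1k,1]$, they obtain $\delta$ times this factor within the same time, using up to $(1+\delta)k$ edges~\cite[Theorem~1.2]{CGKUW}.

\subsection{Our Contributions}

Our main contribution is a short proof of the following two theorems. As in~\cite{CGKUW}, time is measured in queries to $f$. The algorithms are deterministic and are not told $r$.

\begin{theorem}\label{thm:main}
For every integer $d\ge1$, (Directed) \CSM{} has a $\frac{1}{13d(d+1)r^{1/d}}$-approximation algorithm with running time $O(kn^{d+2})$.
\end{theorem}

\begin{theorem}\label{thm:rooted}
For every integer $d\ge1$ and every $\delta\in(0,1]$, \DRCSM{} has a bicriteria $\bigl(\frac{\delta}{13d(d+1)r^{1/d}},\,1+\delta\bigr)$-approximation algorithm with running time $O(kn^{d+1})$.
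\end{theorem}

These imply both theorems of Cervenjak et al., constants included. Indeed, $d=\lceil1/\eps\rceil$ gives $r^{1/d}\le r^\eps$ and $d+1\le(1+2\eps)/\eps$, so
\[
\frac{1}{13d(d+1)r^{1/d}}\ \ge\ \frac{\eps^2}{13(1+2\eps)^2r^\eps}\ \ge\ \frac{\eps^3}{16(1+2\eps)^3r^\eps},
\]
and both running times are within the bound in~\eqref{eq:old}.

Cervenjak et al.~\cite[Section~6]{CGKUW} ask whether an $\Omega(1/r^\eps)$-approximation for \DRCSM{} is possible in polynomial time without exceeding $k$ edges. Our third theorem shows that it is. The proofs of Theorems~\ref{thm:main} and~\ref{thm:rooted} do not depend on it.

\begin{theorem}\label{thm:exact}
For every integer $d\ge1$, \DRCSM{} has a $\frac{1}{117d^2(d+1)r^{1/d}}$-approximation algorithm, with no violation of the size constraint, whose running time is $O(kn^{d+2})$.
\end{theorem}

\subsection{Technical Overview}

We keep the outline of~\cite{CGKUW}: recursively find valuable subtrees, attach them to the root by shortest paths, and finally keep a small part of the oversized result.

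\paragraph*{The Earlier Proof.}
The difficulty in this outline is that a tree need not split into equal subtrees. The algorithm \textsc{RecApprox} of~\cite{CGKUW} therefore guesses the size of each subtree, selects by marginal density, and tracks a remaining budget. Its analysis partitions the optimal tree by balanced separators afresh in every iteration, and then bounds the number of iterations. A second algorithm, \textsc{GreedyRadius}, with its own greedy analysis and another partitioning lemma, replaces $k$ by $r$ in the guarantee.

\paragraph*{\BG.}
A sequence does split evenly. We therefore apply the induction to walks in the optimal tree, which may follow edges in either direction. A walk with $q^j$ terms consists of exactly $q$ blocks with $q^{j-1}$ terms. Each block is again a walk, and its highest vertex reaches all its other vertices by short directed paths. Passing from the tree to a walk costs a factor of $2$, but only once.

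All subproblems on one level now have the same size, so the algorithm just runs $q$ plain greedy iterations, and the analysis compares the $i$th iteration with the $i$th block. The dependence on $r$ comes from starting the same recursion at the level where $q^j$ first exceeds $r$, with more iterations in the outermost call. Cutting a walk into blocks also performs the final trimming. Section~\ref{sec:related} gives the origins of these ingredients.

\subsection{Paper Structure}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} proves Theorems~\ref{thm:main} and~\ref{thm:rooted}, and Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}. Sections~\ref{sec:related} and~\ref{sec:con} contain related work and conclusions.

\section{Preliminaries}\label{sec:prelim}

An \emph{out-tree} is a rooted tree whose edges point away from the root. Its \emph{size} is its number of edges. We write $\dist(u,w)$ for the number of edges on a shortest directed $u$--$w$ path in $G$.

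\paragraph*{Submodular Functions.}
Let $f(X\mid A)=f(X\cup A)-f(A)$. Applied to a tree or a walk, $f$ is evaluated on its set of vertices. Since $f$ is non-negative, monotone, and submodular, we have $f(X\mid B)\le f(X\mid A)$ whenever $A\subseteq B$, and both $f$ and $f(\,\cdot\mid A)$ are subadditive. The oracle for $f$ accepts any subset of $V$. The work our algorithms do per query is polynomial.

\paragraph*{Problem Conventions.}
We denote the optimal out-tree by $T^*$, its root by $v$, and its height by $r$. If $T^*$ is a single vertex we put $r=1$, so that $1\le r\le\min\{k,n\}$. An \emph{$(\alpha,\beta)$-approximation} is a solution of value at least $\alpha f(T^*)$ and size at most $\beta k$. Our proofs never use optimality, so the guarantees hold with any feasible out-tree in the role of $T^*$.

We may assume that $G$ is directed. For \CSM, replace every edge by two opposite edges and orient the optimal tree away from a center; its height is then its radius.

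\paragraph*{Walks and Blocks.}
A \emph{walk} is a non-empty sequence of vertices of some out-tree $T\subseteq G$ in which consecutive terms are joined by an edge of $T$, \emph{in either direction}. Its \emph{top} is its vertex of least depth in $T$. A \emph{block} of a walk is a non-empty run of consecutive terms, and is itself a walk.

\begin{observation}\label{obs:walk}
\leavevmode
\begin{enumerate}
\item[(a)] A walk with $p$ terms traces an out-tree of size less than $p$, rooted at its top $w$. In particular, $\dist(w,x)<p$ for every vertex $x$ of the walk.
\item[(b)] If $m\ge1$, every out-tree of size at most $m$ has a walk with at most $2m$ terms that visits all its vertices.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), the walk uses at most $p-1$ edges, and a connected subgraph of an out-tree is an out-tree rooted at its vertex of least depth. For (b), record a depth-first traversal, which crosses each edge twice, and omit the final return to the root.
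\end{proof}

\section{\BG: Radius-Sensitive Recursive Greedy Algorithm}\label{sec:alg}

\subsection{Overview of \BG}

\BG{} (Algorithm~\ref{alg:BG}) has a fixed integer parameter $q\ge2$. A call receives a level $j\ge0$, a number of iterations $t\ge1$, a root $u$, and a set $A$ of vertices whose value has already been collected. It returns a set of vertices.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\BG(j,t,u,A)$}\label{alg:BG}
$S\gets\{u\}$\;
\lIf{$j=0$}{\Return $S$}
\For{$i=1,\dots,t$}{
  \lForEach{$w$ \textnormal{with} $\dist(u,w)<q^j$}{$R_w\gets\BG(j-1,q,w,A\cup S)$}
  choose such a $w$ that maximizes $f(A\cup S\cup R_w)$\;
  add to $S$ the set $R_w$ and the vertices of a shortest $u$--$w$ path\;
}
\Return $S$\;
\end{algorithm}

\subsection{Analysis of \BG}

We prove the following guarantee after three lemmas. In the lemmas, $S$ denotes the output of $\BG(j,t,u,A)$.

\begin{theorem}\label{thm:BG}
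Given an integer $d\ge1$, and the root $v$ and height $r$ of $T^*$, one call to \BG{} yields an out-tree with root $v$ that is a $\bigl(\frac1{d+1},\,6dr^{1/d}\bigr)$-approximation. The call makes at most $6kn^d$ queries.
\end{theorem}

\paragraph*{Approximation Factor of \BG.}

\begin{lemma}\label{lem:value}
Let $W$ be a walk with at most $tq^{j-1}$ terms such that $\dist(u,x)<q^j$ for all its vertices $x$. Then $f(W\mid A)\le(j+1)\,f(S\mid A)$.
\end{lemma}
\begin{proof}
We use induction on $j$. If $j=0$, then $u$ is the only vertex of both $W$ and $S$.

Let $j\ge1$. Cut $W$ into blocks $W_1,\dots,W_s$, where $s\le t$, each with at most $q^{j-1}$ terms. Let $A_i$ be the set $A\cup S$ after $i$ iterations, and let $w$ be the top of $W_i$. As $w$ lies on $W$, we have $\dist(u,w)<q^j$, so iteration $i$ computes $R_w=\BG(j-1,q,w,A_{i-1})$. The block $W_i$ has at most $q\cdot q^{j-2}$ terms, and by Observation~\ref{obs:walk}(a) all of them are at distance less than $q^{j-1}$ from $w$. The induction hypothesis and the greedy choice thus give
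\[
f(W_i\mid A_{i-1})\ \le\ j\,f(R_w\mid A_{i-1})\ \le\ j\,\bigl(f(A_i)-f(A_{i-1})\bigr).
\]
The final set $A\cup S$ contains every $A_i$. Summing over the blocks and telescoping,
\[
f(W\mid A\cup S)\ \le\ \sum_{i=1}^{s}f(W_i\mid A_{i-1})\ \le\ j\,f(S\mid A).
\]
Hence $f(W\mid A)\le f(S\mid A)+f(W\mid A\cup S)\le(j+1)f(S\mid A)$.
\end{proof}

\paragraph*{Violation Factor of \BG.}

\begin{lemma}\label{lem:size}
$S$ is the vertex set of an out-tree with root $u$ and size at most $jtq^j$.
\end{lemma}
\begin{proof}
This is clear for $j=0$. For $j\ge1$, by induction, each iteration adds a path from $u$ to $w$ with fewer than $q^j$ edges and an out-tree with root $w$ and at most $(j-1)q\cdot q^{j-1}$ edges. So all of $S$ is reachable from $u$ in a subgraph with vertex set $S$ and at most $t\cdot jq^j$ edges. Take a breadth-first search tree of this subgraph.
\end{proof}

\paragraph*{Running Time of \BG.}

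\begin{lemma}\label{lem:time}
For $j\ge1$, the call makes at most $2tq^{j-1}n^j$ queries.
\end{lemma}
\begin{proof}
One query is made for each recursive call. At depth $i\in\{1,\dots,j\}$ there are at most $tn(qn)^{i-1}$ calls. Since $qn\ge2$, these bounds sum to at most twice the last one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BG}]
Let $q=\lfloor r^{1/d}\rfloor+1$, let $j$ be the integer with $q^{j-1}\le r<q^j$, and let $t=\lceil2k/q^{j-1}\rceil$. As $q^d>r$ and $1\le r\le k$,
\[
2\le q\le2r^{1/d},\qquad 1\le j\le d,\qquad 2k\le tq^{j-1}\le3k.
\]
Let $S=\BG(j,t,v,\varnothing)$. By Observation~\ref{obs:walk}(b), $T^*$ has a walk with at most $2k\le tq^{j-1}$ terms that visits all its vertices, and these are at distance at most $r<q^j$ from $v$. Lemma~\ref{lem:value} and $f(\varnothing)\ge0$ give $f(T^*)\le(d+1)f(S)$. By Lemma~\ref{lem:size}, the size is at most $jtq^j\le3dqk\le6dr^{1/d}k$. By Lemma~\ref{lem:time}, there are at most $6kn^d$ queries.
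\end{proof}

\subsection{Approximations for (Directed) \CSM{} and \DRCSM}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rooted}]
For Theorem~\ref{thm:main}, put $\delta=1$. For Theorem~\ref{thm:rooted}, first delete all vertices at distance more than $k$ from $v$; this preserves $T^*$ and the distances from $v$ to the remaining vertices.

Suppose that $v$ and $r$ are known, and let $S$ be the out-tree from Theorem~\ref{thm:BG}. By Observation~\ref{obs:walk}(b), a walk with at most $12dr^{1/d}k$ terms visits all of $S$. Cut it into blocks of $\lfloor\delta k\rfloor+1>\delta k$ terms, the last possibly shorter. There are at most $\lceil12dr^{1/d}/\delta\rceil\le13dr^{1/d}/\delta$ blocks. By subadditivity, the most valuable block $B$ satisfies
\[
f(B)\ \ge\ \frac{\delta\,f(S)}{13dr^{1/d}}\ \ge\ \frac{\delta\,f(T^*)}{13d(d+1)r^{1/d}}.
\]
By Observation~\ref{obs:walk}(a), $B$ traces an out-tree of size at most $\delta k$. For Theorem~\ref{thm:main}, this is the solution. For Theorem~\ref{thm:rooted}, add a shortest path from $v$ to the top of $B$ and take a breadth-first search tree of the union from $v$. It has size at most $k+\delta k$ and value at least $f(B)$.

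Finally, try every $r\in\{1,\dots,\min\{k,n\}\}$, and for Theorem~\ref{thm:main} also every $v\in V$, and return the best solution found. The bounds on size and queries hold for wrong guesses too. Each guess costs at most $6kn^d$ queries for $S$ and $O(n)$ queries for its blocks, and there are at most $n^2$ and $n$ guesses, respectively.
\end{proof}

\section{Feasible Approximation for \DRCSM}\label{sec:exact}

To respect the size constraint, we apply Theorem~\ref{thm:rooted} from every vertex, with the budget that remains after reaching it. In the analysis, we cut the walk of $T^*$ into shorter blocks where it may be deep.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For each $u$ with $\dist(v,u)\le k$, let $k_u=\lfloor(k-\dist(v,u))/2\rfloor$. Run the algorithm of Theorem~\ref{thm:rooted} with root $u$, size constraint $k_u$, and $\delta=1$; if $k_u=0$, take just $u$. Add a shortest $v$--$u$ path and take a breadth-first search tree of the union from $v$. It has size at most $\dist(v,u)+2k_u\le k$. Return the best of these out-trees, $\hat S$. The running time is $O(kn^{d+2})$.

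Call a walk $B$ in $T^*$ with $p$ terms \emph{affordable} if its top $u$ has depth at most $k-2(p-1)$ in $T^*$. In that case $k_u\ge p-1$, so $B$ traces a feasible out-tree, of height at most $\min\{r,p\}$, for the run from $u$. Since Theorem~\ref{thm:rooted} holds against any feasible out-tree,
\[
f(B)\le13d(d+1)\,c(B)\,f(\hat S),\qquad\text{where } c(B)=\min\{r,p\}^{1/d}.
\]
By subadditivity, it suffices to cover the vertices of $T^*$ by affordable walks with $\sum_Bc(B)\le9dr^{1/d}$.

\paragraph*{Case $r\le k/2$.}
Cut the walk from Observation~\ref{obs:walk}(b) into at most $8$ blocks with at most $\lfloor k/4\rfloor+1$ terms each. They are affordable because $r\le k-2\lfloor k/4\rfloor$, and $\sum_Bc(B)\le8r^{1/d}$.

\paragraph*{Case $r>k/2$.}
Let $m\le k$ be the size of $T^*$, and index its full depth-first traversal as $x_{-m},\dots,x_m$. Both ends are the root, so $x_i$ has depth at most $k-|i|$. Take the one-term block $x_0$, which is affordable. For each $a\in\{1,2,4,\dots\}$ with $a\le m$, also take the block with indices $a\le i<2a$ and the block with indices $a\le-i<2a$, both restricted to $|i|\le m$. If such a block has $p\le a$ terms, then it contains an index with $|i|=a+p-1\ge2(p-1)$, so it is affordable. Summing a geometric series and using $1-2^{-1/d}\ge\frac1{2d}$ and $k<2r$,
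\[
\sum_Bc(B)\ \le\ 1+\frac{2k^{1/d}}{1-2^{-1/d}}\ \le\ 1+4dk^{1/d}\ \le\ 9dr^{1/d}.\qedhere
\]
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph*{Recursive Greedy Algorithms.}
Recursive greedy algorithms were developed for Directed Steiner Tree by Zelikovsky~\cite{Zel} and Charikar et al.~\cite{Charikar}, and extended to polymatroids by Calinescu and Zelikovsky~\cite{CZ}. Losing only an additive $1$ in the ratio per level is the argument of Chekuri and P\'al~\cite{CP} for Submodular Orienteering, which Ghuge and Nagarajan~\cite{GN} carried over to out-trees. Comparing the $i$th greedy step with the $i$th part of the optimum goes back to the locally greedy algorithm of Fisher, Nemhauser, and Wolsey~\cite{FNW}. The proof of Lemma~\ref{lem:value} combines these two arguments.

\paragraph*{Height Reduction and Tour Splitting.}
Grouping vertices into blocks in depth-first order, and attaching each block to its lowest common ancestor, is a known way to prove the height reduction theorem for Steiner trees~\cite{Zel,HRZ}; see the sketch in~\cite[Appendix~A]{CDKL}. Cutting a tour into equal pieces is classical in vehicle routing~\cite{FHK}. We use blocks of the full traversal, with repeated vertices, so that the number of terms alone bounds the size and height of the subtree traced.

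\paragraph*{Submodular Orienteering.}
Rohwedder and Zenklusen~\cite{RZ} obtain an $\Omega(1/n^\eps)$-approximation for Submodular Orienteering in time $n^{O(1/\eps)}$ by recursively cutting a path into many equal segments and treating them in sequence. They give an LP-based algorithm and a combinatorial one, the latter based on unpublished work of Fischer and Rohwedder (see~\cite{Roh}). This is the closest precedent for our uniform recursion. Rohwedder~\cite{Roh} has since reached the factor $2^{-O(\sqrt{\log n\log\log n})}$ in polynomial time. These results concern directed walks rather than out-trees, and do not involve the radius.

\paragraph*{\BG{} Compared to the Earlier Framework.}
The closest work is that of Cervenjak et al.~\cite{CGKUW}. The outline of our algorithm, the use of pieces of size governed by $r$ in the outermost loop, and the strategy of trimming to the best piece are theirs. Their first level of recursion comes in turn from Kuo et al.~\cite{Kuo}. They also sketch an alternative to \textsc{RecApprox} that scales and truncates $f$ and then invokes the algorithm and height reduction lemma of~\cite{CZ}. What we add is the induction over walks in Lemma~\ref{lem:value}, which replaces both of their greedy analyses, and the argument of Section~\ref{sec:exact}. Their \textsc{GreedyRadius} also works with arbitrary subroutines, a generality that the main theorem does not need and that we do not reprove.

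\section{Conclusions}\label{sec:con}

Cutting a depth-first walk into equal blocks reduces the radius-sensitive approximation of (Directed) \CSM{} to a single greedy recursion. It also saves a factor of order $1/\eps$ in the approximation, and leads to a feasible approximation for \DRCSM. Our arguments use unit edge costs, and we have not treated the variants with edge or vertex costs. In view of~\cite{Roh}, it is natural to ask whether \DCSM{} has an $r^{-o(1)}$-approximation in polynomial time.

\begin{thebibliography}{99}

\bibitem{CZ} G.~Calinescu and A.~Zelikovsky. The polymatroid Steiner problems. \emph{Journal of Combinatorial Optimization} 9(3):281--294, 2005.

\bibitem{CGKUW} P.~Cervenjak, J.~Gan, N.~Kakimura, S.~W. Umboh, and A.~Wirth. A radius-sensitive approximation algorithm for connected submodular maximization. In \emph{AAMAS}, 2026. arXiv:2605.30053.

\bibitem{Charikar} M.~Charikar, C.~Chekuri, T.~Cheung, Z.~Dai, A.~Goel, S.~Guha, and M.~Li. Approximation algorithms for directed Steiner problems. \emph{Journal of Algorithms} 33(1):73--91, 1999.

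\bibitem{CP} C.~Chekuri and M.~P\'al. A recursive greedy algorithm for walks in directed graphs. In \emph{FOCS}, 2005.

\bibitem{CDKL} E.~Chlamt\'a\v{c}, M.~Dinitz, G.~Kortsarz, and B.~Laekhanukit. Approximating spanners and directed Steiner forest: Upper and lower bounds. arXiv:1607.06068, 2016.

\bibitem{DAngelo} G.~D'Angelo, E.~Delfaraz, and H.~Gilbert. Budgeted out-tree maximization with submodular prizes. In \emph{ISAAC}, 2022.

\bibitem{FNW} M.~L. Fisher, G.~L. Nemhauser, and L.~A. Wolsey. An analysis of approximations for maximizing submodular set functions---II. \emph{Mathematical Programming Study} 8:73--87, 1978.

\bibitem{FHK} G.~N. Frederickson, M.~S. Hecht, and C.~E. Kim. Approximation algorithms for some routing problems. \emph{SIAM Journal on Computing} 7(2), 1978.

\bibitem{GN} R.~Ghuge and V.~Nagarajan. Quasi-polynomial algorithms for submodular tree orienteering and other directed network design problems. In \emph{SODA}, 2020. arXiv:1812.01768.

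\bibitem{HRZ} C.~S. Helvig, G.~Robins, and A.~Zelikovsky. An improved approximation scheme for the group Steiner problem. \emph{Networks} 37(1), 2001.

\bibitem{HR} D.~S. Hochbaum and X.~Rao. Approximation algorithms for connected maximum coverage problem for the discovery of mutated driver pathways in cancer. \emph{Information Processing Letters} 158, 2020.

\bibitem{Im} S.~Im, V.~Nagarajan, and R.~van der Zwaan. Minimum latency submodular cover. \emph{ACM Transactions on Algorithms} 13(1), 2016.

\bibitem{Kuo} T.-W. Kuo, K.~C.-J. Lin, and M.-J. Tsai. Maximizing submodular set function with connectivity constraint: Theory and application to networks. \emph{IEEE/ACM Transactions on Networking} 23(2), 2015.

\bibitem{Roh} L.~Rohwedder. Approximating submodular orienteering via rooted subgraph decomposition. arXiv:2611.03212, 2026.

\bibitem{RZ} L.~Rohwedder and R.~Zenklusen. Strong and compact policies for submodular Markov decision processes via LP-based submodular orienteering. arXiv:2609.15539, 2026.

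\bibitem{Vandin} F.~Vandin, E.~Upfal, and B.~J. Raphael. Algorithms for detecting significantly mutated pathways in cancer. \emph{Journal of Computational Biology} 18(3), 2011.

\bibitem{Zel} A.~Zelikovsky. A series of approximation algorithms for the acyclic directed Steiner tree problem. \emph{Algorithmica} 18(1), 1997.

\end{thebibliography}

\end{document}
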